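# A sharp tail condition for the Cugliandolo–Kurchan equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Arous, Dembo and Guionnet proved that the Langevin dynamics of the spherical mixed $p$-spin model with Gaussian couplings converges to the solution of the Cugliandolo–Kurchan equations. We determine for which couplings this remains true. For the pure $p$-spin model with $p\ge3$, couplings of mean zero and variance one, and a uniformly random start, the equations hold if and only if $\mathbb P(|\xi|>t)=o(t^{-2p/(p-1)})$. We prove the corresponding statement for mixtures. The exponent $2p/(p-1)$ is smaller than the exponent $2p$ that governs the equilibrium theory. For couplings with all moments finite, we prove convergence at rate $N^{-1/2+\varepsilon}$, and the exponent $1/2$ is optimal.

## 1. Introduction

### The model

Fix $m\ge2$ and real numbers $a_1,\dots,a_m$, which absorb the inverse temperature. Let $\xi^{(1)},\dots,\xi^{(m)}$ be random variables of mean $0$ and variance $1$. By convention, $\xi^{(p)}$ is Gaussian if $a_p=0$.

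For a multiset $e$ of $|e|=p$ indices from $\{1,\dots,N\}$, let $x^e=\prod_{i\in e}x^i$. Let $c(e)$ be the product of the factorials of the multiplicities in $e$, and put $\gamma_e=a_pc(e)^{-1/2}$. Let the $\xi_e$ be independent, with $\xi_e$ distributed as $\xi^{(|e|)}$. Set
$$J_e=N^{-(|e|-1)/2}\xi_e,\qquad V_J(x)=\sum_{2\le|e|\le m}\gamma_eJ_ex^e,\qquad h^i=a_1\xi_{\{i\}}.$$
The dynamics in $\mathbb R^N$ is
$$dx_t=dB_t+\big[h-f'(|x_t|^2/N)x_t+\nabla V_J(x_t)\big]dt,$$
where $x_0$, $\xi$ and the Brownian motion $B$ are independent. As in [BDG], $f'$ is locally Lipschitz on $[0,\infty)$, grows at most polynomially, and satisfies $f'(r)\ge cr^{m/2-1+c}-1/c$ for some $c>0$. For Gaussian $\xi$ this is exactly the model of [BDG].

Put $C_N(s,t)=\langle x_s,x_t\rangle/N$, $\chi_N(s,t)=\langle x_s,B_t\rangle/N$ and $\nu(r)=\sum_pa_p^2r^p/p!$. The Cugliandolo–Kurchan equations [CK] read, for $s>t$,
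$$\begin{aligned}
\partial_sR(s,t)&=-f'(K(s))R(s,t)+\int_t^sR(u,t)R(s,u)\nu''(C(s,u))\,du,\\
\partial_sC(s,t)&=-f'(K(s))C(s,t)+\int_0^sC(u,t)R(s,u)\nu''(C(s,u))\,du+\int_0^t\nu'(C(s,u))R(t,u)\,du,\\
K'(s)&=1-2f'(K(s))K(s)+2\int_0^s\big[\nu'(C(s,u))+C(s,u)\nu''(C(s,u))\big]R(s,u)\,du.
\end{aligned}$$
Here $C$ is symmetric, $K(s)=C(s,s)$, $K(0)=K_0$, $R(s,s)=1$, and $R(s,t)=0$ for $t>s$. Let $\chi(s,t)=\int_0^tR(s,u)\,du$. For a fixed $T>0$, put
$$\mathrm{Err}_N=\sup_{s,t\le T}\big(|C_N-C|+|\chi_N-\chi|\big)(s,t).$$

We use the following case of the known result.

**Theorem 0** ([BDG, Theorem 1.2 and Proposition 1.3]). *The equations have a unique bounded continuous solution on $\{t\le s\le T\}$, and $C,\chi$ are Lipschitz on $[0,T]^2$. If all $\xi^{(p)}$ are Gaussian and $x_0$ is deterministic with $|x_0|^2=K_0N$, then $\mathrm{Err}_N\to0$ almost surely and in every $L^q$.*

### Previous work

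For Gaussian couplings, the theory has been extended to the hard-constraint limit [DGM], to initial conditions depending on the disorder [DS1, DS2], and to non-reciprocally coupled systems [AB].

Universality of Langevin dynamics is known for pair interactions. Dembo and Gheissari [DG] treat diffusions coupled linearly through a matrix with sub-exponential entries. Their results cover the spherical model with $p=2$ and include an $O(N^{-1/2})$ comparison of means. They raise the problem of removing the linearity assumption. Dembo, Lubetzky and Zeitouni [DLZ] treat asymmetric pair interactions, for which Arnese and Hu [AH] obtain rates. To my knowledge, the equations above had not been established for non-Gaussian couplings of any degree $p\ge3$.

In equilibrium, Sawhney and Sellke [SS] showed that the sharp condition for universality in probability is $\mathbb P(|\xi^{(p)}|>t)=o(t^{-2p})$. See also [Kim].

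### New results

For $p\ge2$ let $\alpha_p=2p/(p-1)\in(2,4]$, and consider the condition
$$\varphi_p(t):=t^{\alpha_p}\,\mathbb P(|\xi^{(p)}|>t)\longrightarrow0\quad\text{as }t\to\infty.\tag{$\mathrm T_p$}$$
With $k_0=160m^2(m+3)$, a value we do not optimize, our assumption on the start and the field is
$$\frac{|x_0|^2}N\to K_0\text{ in probability},\qquad \frac1N\sum_i|x_0^i|^{k_0}\text{ is tight},\qquad \mathbb E|\xi^{(1)}|^{k_0}<\infty.\tag{I}$$

**Theorem 1.** *Assume* (I).

*(a) If $(\mathrm T_p)$ holds for all $2\le p\le m$, then $\mathrm{Err}_N\to0$ in probability, for every $T$.*

*(b) Suppose that $(\mathrm T_2)$ holds and that $(\mathrm T_p)$ fails for some $p\ge3$. Suppose that the empirical law of the coordinates of $x_0$ converges weakly, in probability, to a fixed law with support $\mathbb R$. Then for every $T>0$ there is $c>0$ such that*
$$\limsup_{N\to\infty}\ \mathbb P\Big(\sup_{t\le T}C_N(t,t)\ge Q^2\Big)\ge c\qquad\text{for every }Q<\infty.$$
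*In particular, $\mathrm{Err}_N$ is not tight.*

The assumptions on $x_0$ hold for the uniform law on the sphere of radius $\sqrt N$ and for a standard Gaussian vector. For these starts and the pure $p$-spin model with $p\ge3$, condition $(\mathrm T_p)$ is therefore necessary and sufficient. In particular, a finite third moment always suffices. For tail exponents strictly between $2p/(p-1)$ and $2p$, the dynamics is universal although the ground state energy is not. We do not claim that $(\mathrm T_2)$ is necessary.

**Theorem 2.** *Suppose that $f\in C^4$, that every $\xi^{(p)}$ has all moments finite, and that for every $k$,*
$$\sup_N\mathbb E\Big[\frac1N\sum_i|x_0^i|^k+\big||x_0|-\sqrt{K_0N}\big|^k\Big]<\infty.$$
*Then $\|\mathrm{Err}_N\|_{L^q}=O(N^{-1/2+\varepsilon})$ for all $q<\infty$ and $\varepsilon>0$. Consequently $\mathrm{Err}_N=O(N^{-1/2+\varepsilon})$ almost surely.*

The exponent $1/2$ is optimal when $K_0>0$. Indeed $\chi(0,T)=0$, while, given $x_0$, the variable $\chi_N(0,T)$ is Gaussian with variance $T|x_0|^2/N^2$.

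### Method

Condition $(\mathrm T_p)$ says that $\max_{|e|=p}|J_e|\to0$ in probability. Under this condition the drift need not have a bounded Lipschitz constant on balls of radius of order $\sqrt N$, which is the basic estimate of [BDG]. We show that it has one on a random box adapted to the largest couplings, and that the trajectory stays in this box. We can then truncate the couplings and compare with Gaussians. When $(\mathrm T_p)$ fails, one large coupling drives $p$ spins to size $\sqrt N$ in bounded time.

Several ingredients have precedents. Truncation at several scales and the treatment of the field by rotation appear in [SS]. Leave-one-out delocalization is used for matrix iterations in [Han]. The comparison is Lindeberg's method [Cha], in the interpolated form of [KY].

**Conventions.** We take $N$ large. The constants $M$, $c$ and those in $\lesssim$ may depend on $m$, $(a_p)$, $f$, $T$ and other fixed parameters, but never on $N$. We write $\mathbb B(D)=\{|x|\le D\sqrt N\}$, always with $D\ge1$. The $i$-th basis vector is $\mathbf 1_i$.

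## 2. Preliminaries

We work pathwise, with the equation
$$x_t=\omega_t+\int_0^t\Phi_J(x_s)\,ds,\qquad\Phi_J(x)=-g(|x|^2/N)x+\nabla V_J(x).\tag{1}$$
In the model, $g=f'$ and the *input* is $\omega_t=x_0+th+B_t$, which is independent of $J=(J_e)_{2\le |e|\le m}$. Put $\|\omega^i\|=\sup_{t\le T}|\omega_t^i|$.

If two solutions with inputs $\omega,\bar\omega$ stay in a set where the drift is $L$-Lipschitz, Gronwall's lemma gives
$$\sup_t|x_t-\bar x_t|\le e^{LT}\sup_t|\omega_t-\bar\omega_t|.\tag{2}$$
A perturbation of the drift is covered by adding its time integral to the input.

For a tensor $X$ of order $n$ and $1\le k\le n$, let $\|X\|_k$ be the supremum of $|X(u^1,\dots,u^n)|$ when the last $k$ vectors lie in the Euclidean unit ball and the others lie in $[-1,1]^N$. Thus $\|X\|_n$ is the injective norm.

Write $V_J(x)=\sum_pW_p(J)(x,\dots,x)$, where the symmetric tensor $W_p(J)$ has entries $a_pc(e)^{1/2}J_e/p!$. Define
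$$\|J\|=\max_{2\le p\le m}N^{(p-2)/2}\|W_p(J)\|_p.$$
On $\mathbb B(D)$ we then have
$$\|\nabla^{j}(\nabla V_J)\|\lesssim\|J\|\,N^{(1-j)/2},\qquad j\ge0.\tag{3}$$

**Lemma 3.** *Let $g$ be locally Lipschitz with $|g-f'|\le1$. If $\|J\|\le D$ and $\omega_t\in\mathbb B(D)$ for $t\le T$, then the solution of (1) exists on $[0,T]$ and stays in $\mathbb B(D')$, where $D'$ is bounded by a fixed polynomial in $D$.*

*Proof.* Let $u=x-\omega$ and $|x|=\rho\sqrt N$. If $\rho\ge2D$, then $\langle u,x\rangle\ge|x|^2/2$ and $|u|\le2|x|$. Hence
$$\tfrac d{dt}|u|^2\le N\big[-g(\rho^2)\rho^2+MD(\rho^2+\rho^m)\big]<0$$
for $\rho\ge\rho_0$, where $\rho_0$ is polynomial in $D$ by the lower bound on $f'$. Since $u_0=0$, we get $|u|\le(\rho_0+D)\sqrt N$. ∎

The next two lemmas concern tensors with independent entries. They also apply to symmetric tensors whose entries are independent up to symmetry. To see this, group the index tuples by the permutation that sorts them, breaking ties by position. This writes the tensor as a sum of $n!$ tensors, each with independent entries.

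**Lemma 4.** *Let $X$ have order $n\ge2$ and independent centered entries of variance at most $1$, bounded by $N^{1/20}$. Then $\mathbb P(\|X\|_n>M\sqrt N)\le e^{-\sqrt N}$.*

More general bounds on the injective norm are in [Bo]. We include a short proof of this one.

*Proof.* Split each unit vector into a *flat* part, whose coordinates are at most $N^{-3/8}$ in size, and a *sparse* part, supported on at most $N^{3/4}$ coordinates. Expand $X(u^1,\dots,u^n)$ into $2^n$ terms.

The unit ball of any norm on $\mathbb R^d$ has a $\frac1{2n}$-net, in that norm, of size at most $(1+4n)^d$. Restricting a multilinear form to such nets loses at most a factor $2$. Note that the flat vectors of length at most one form the unit ball of a norm.

If at least two arguments are flat, each summand of the form is at most $N^{1/20-3/4}$. For fixed arguments and fixed $t$, Bernstein's inequality bounds the probability of exceeding $t\sqrt N$ by $2e^{-t^2N/3}$. For large $t$ this allows a union bound over the nets.

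Otherwise it suffices, up to permuting the slots, to bound the Euclidean norm of $Y=X(\cdot,u^2,\dots,u^n)$ for sparse $u^2,\dots,u^n$. For fixed arguments the $Y_i$ are independent and $\mathbb EY_i^2\le1$. By Hoeffding's inequality they have sub-Gaussian norm $O(N^{1/20})$. Bernstein's inequality for sub-exponential variables gives $\mathbb P(|Y|^2>2N)\le2e^{-cN^{4/5}}$. There are only $e^{O(N^{3/4}\log N)}$ choices of supports and net points. ∎

The following lemma handles heavy tails. It allows entries that are far too large for Lemma 4.

**Lemma 5.** *Let $X$ have order $n$ and independent centered entries of variance at most $\sigma^2$. Then $\mathbb E\|X\|_1\lesssim\sigma N^{n/2}$. If $n\ge2$ and the entries are bounded by $\vartheta$, then*
$$\mathbb E\|X\|_2\lesssim\big(\sigma N^{(n-1)/2}+\vartheta\big)\log N.$$

*Proof.* Let $k\in\{1,2\}$, and suppose $n>k$. For $\mathbf u=(u^2,\dots,u^n)$ put $X_i(\mathbf u)=X(\mathbf 1_i,\mathbf u)$. Then $\|X\|_k=\sup_{\mathbf u}\sum_i|X_i(\mathbf u)|$. The processes $X_i$ are independent, and $\mathbb E|X_i(\mathbf u)|\le\sigma N^{(n-k-1)/2}$. Symmetrization and the contraction principle [LT, Theorem 4.12] give
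$$\mathbb E\|X\|_k\le\sigma N^{(n-k+1)/2}+4\,\mathbb E\|X(\epsilon,\cdot)\|_k,$$
where $\epsilon$ is an independent vector of random signs.

Given $\epsilon$, the tensor $X(\epsilon,\cdot)$ has order $n-1$ and independent centered entries of variance at most $N\sigma^2$. Iterating,
$$\mathbb E\|X\|_k\lesssim\sigma N^{(n-k+1)/2}+\mathbb E\|X(\epsilon^1,\dots,\epsilon^{n-k},\cdot)\|_k.$$
This is also trivially true for $n=k$.

For $k=1$ the last term is at most $\sigma N^{n/2}$, by a second moment bound. For $k=2$, condition on the signs. We then have a sum of independent centered matrices, each of norm at most $\vartheta$, with matrix variance at most $\sigma^2N^{n-1}$. The matrix Bernstein inequality [Tr, Theorem 6.1.1] bounds its expected norm by $\sqrt{2\sigma^2N^{n-1}\log2N}+\frac13\vartheta\log2N$. ∎

## 3. Delocalization

Fix $\delta\in(0,1/20]$ and put
$$\kappa=\frac1{8m^2},\qquad b=N^{\delta\kappa},\qquad\ell=b^m=N^{\delta/(8m)}.$$
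An *array* is a family of independent centered variables $(J_e)_{2\le|e|\le m}$ whose laws depend only on $N$ and $p=|e|$, with $\mathbb EJ_e^2\le N^{-(p-1)}$. It is *tame* if $\mathbb EJ_e^2=N^{-(p-1)}$ and $|J_e|\le3N^{\delta-(p-1)/2}$. We also consider arrays satisfying
$$N^p\,\mathbb P(|J_e|>u)\le Au^{-\alpha_p}\qquad(0<u\le1,\ \ 2\le p=|e|\le m).\tag{$\mathrm H_A$}$$
For the array of the model,
$$N^p\,\mathbb P(|J_e|>u)=u^{-\alpha_p}\varphi_p(uN^{(p-1)/2}).\tag{4}$$

Call $e$ *large* if $|J_e|>N^{-\delta}$. Decompose $J=J^{\rm lo}+J^{\rm mid}+J^{\rm hi}+\mu$, where

- $J_e^{\rm lo}$ is $J_e1\{|J_e|\le N^{\delta-(p-1)/2}\}$ minus its mean;
- $J_e^{\rm mid}$ is $J_e1\{N^{\delta-(p-1)/2}<|J_e|\le N^{-\delta}\}$ minus its mean;
- $J_e^{\rm hi}=J_e1\{e\text{ large}\}$ and $\mu_e=-\mathbb EJ_e^{\rm hi}$.

We write $V_{\rm mid}$ and $V_{\rm hi}$ for the corresponding potentials. By Lemma 4 there is a constant $M_0$ such that $\|J^{\rm lo}\|\le M_0$ with probability $1-O(e^{-\sqrt N})$, and such that every tame array obeys the same bound.

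Let $b_i\in[1,b]$ be the minimum of $b$ and of the numbers $(|J_e|\wedge1)^{-\kappa}$ over all large $e\ni i$. Let $\Pi$ be the coordinatewise projection onto the box $\{|x^i|\le b_i\text{ for all }i\}$. Define
$$\tau_N=\sum_{p=2}^mN^p\,\mathbb E(|J_e^{\rm hi}|\wedge1)^5\le\sum_{p=2}^m\int_0^15u^4N^p\,\mathbb P(|J_e|>u)\,du,\tag{5}$$
where $|e|=p$ in each term. Then $\tau_N=0$ for tame arrays, and $\tau_N\le5mA$ under $(\mathrm H_A)$.

**Lemma 6.** *Under $(\mathrm H_A)$ we have $\|\mu\|=o(1)$, and the following event $\mathcal G$ has probability at least $1-32\tau_N-o(1)$:*

- *the large multisets are pairwise disjoint and number at most $\sqrt N$, and all $|J_e|<1/2$;*
- *$\|J^{\rm lo}\|\le M_0$, and $\|W_p(J^{\rm mid})\|_2\le\ell^{-2}$ for all $p$.*

*The $o(1)$ terms are uniform for a given $A$. On $\mathcal G$ the following hold, with constants independent of $A$.*

1. *$\nabla V_{\rm mid}$ is $O(1/\ell)$-Lipschitz on $\{|x|_\infty\le2b\}$.*
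2. *For $\rho\ge0$, $\nabla V_{\rm hi}$ is $O((1+\rho)^m)$-Lipschitz on $\{|x^i|\le b_i+\rho\text{ for all }i\}$.*
3. *$\nabla V_{\rm hi}(\Pi x)$ has at most $m\sqrt N$ nonzero coordinates, each of size $O(1)$.*

*Proof.* A multiset of size $p$ is large with probability at most $AN^{4\delta-p}$. So the expected number of large multisets is $O(N^{4\delta})$, and the expected number of intersecting pairs of them is $O(N^{8\delta-1})$. Markov's inequality gives $\mathbb P(\max|J_e|\ge1/2)\le32\tau_N$.

By Cauchy–Schwarz,
$$|\mu_e|\le\sqrt A\,N^{-(p-1)}N^{2\delta-1/2}.\tag{6}$$
Bounding the injective norm by the Frobenius norm gives $\|\mu\|\lesssim N^{2\delta-1/2}$.

Integrating the tail bound, and using $\alpha_p-2\ge2/m$, gives
$$\mathbb E(J_e^{\rm mid})^2\lesssim N^{-(p-1)}N^{-\delta(\alpha_p-2)}\le N^{-(p-1)}\ell^{-16}.\tag{7}$$
Also $|J_e^{\rm mid}|\le2N^{-\delta}$. Lemma 5 yields $\mathbb E\|W_p(J^{\rm mid})\|_2\lesssim\ell^{-8}\log N$, and the bound on $\mathbb P(\mathcal G)$ follows.

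For 1, note that the Hessian of $W(x,\dots,x)$ is $p(p-1)W(x,\dots,x,\cdot,\cdot)$.

For 2 and 3, disjointness makes the Hessian of $V_{\rm hi}$ block diagonal, and $b_i=|J_e|^{-\kappa}$ for $i$ in a large $e$. The first and second derivatives of $J_ex^e$ on the enlarged box are
$$O\big(|J_e|(|J_e|^{-\kappa}+\rho)^m\big)=O((1+\rho)^m),$$
because $\kappa m<1$. ∎

Define the modified drift
$$\tilde\Phi(x)=\Phi_{J-J^{\rm hi}}(x)+\nabla V_{\rm hi}(\Pi x).$$
It equals $\Phi_J$ on the box. Given $D$ and $L$, put $\Omega=\mathbb B(2D)\cap\{|x|_\infty\le2b\}$. Let $\mathcal A$ be the event that $\tilde\Phi$ is $L$-Lipschitz on $\Omega$ and that $|\nabla V_{\rm hi}(\Pi x)|_\infty\le L$ for all $x$.

We choose $L$ large in terms of $D$ and the local bounds and Lipschitz constants of $g$. Then $\mathcal G\subset\mathcal A$ under $(\mathrm H_A)$, and $\{\|J\|\le M_0\}\subset\mathcal A$ for tame arrays.

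**Lemma 7.** *Let $J$ be tame or satisfy $(\mathrm H_A)$. Let $x$ solve (1) with a deterministic input such that $\omega_0\in\mathbb B(D)$. Put $S=T\wedge\inf\{t:x_t\notin\mathbb B(D)\}$, and fix $k\ge5/\kappa$. There are variables $Y_i\ge0$ with $\mathbb EY_i^k\le M$, and an event $\mathcal B$ with*
$$\mathbb P(\mathcal B)\le M\Big(1+\frac1N\sum_i\|\omega^i\|^k\Big)\big(Nb^{-k}+\tau_N\big),\tag{8}$$
*such that on $\mathcal A\setminus\mathcal B$, for all $i$ and all $t\le S$,*
$$|x_t^i|<b_i,\qquad|x_t^i-\omega_t^i|\le e^{Lt}Y_i+(e^{Lt}-1)\|\omega^i\|.\tag{9}$$
*For large $N$, the constant $M$ depends only on $k,D,L,T,m$ and $(a_p)$.*

*Proof.* Let $P_i$ be the map that sets coordinate $i$ to zero. Let $x^{(i)}$ solve
$$x_t^{(i)}=P_i\omega_t+\int_0^tP_i\tilde\Phi(x_s^{(i)})\,ds$$
until its exit time $S_i$ from the interior of $\Omega$. The $i$-th coordinate of $x^{(i)}$ vanishes. Hence $x^{(i)}$ and $S_i$ are measurable with respect to $\mathcal F_i=\sigma(J^{\rm hi};\,J_e,\ e\not\ni i)$. Define
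$$Y_i=LT+\int_0^{T\wedge S_i}\big|\partial_iV_{J-J^{\rm hi}}(x_s^{(i)})\big|\,ds.$$

*Moments of $Y_i$.* Given $\mathcal F_i$, the variables $J_e-J_e^{\rm hi}$ with $e\ni i$ are independent and bounded by $N^{-\delta}$. Each is either zero or distributed as $J_e$ conditioned on $e$ not being large. Their conditional means and second moments are at most $2N^{-(p-1)}$ in size. This follows from (6) under $(\mathrm H_A)$, and is immediate for tame arrays.

For $z\in\Omega$ with $z^i=0$,
$$\partial_iV_{J-J^{\rm hi}}(z)=\sum_e\gamma_e(J_e-J_e^{\rm hi})z^{e\setminus i},$$
where the sum is over the $e$ that contain $i$ exactly once. In degree $p$,
$$\sum_e|z^{e\setminus i}|\le|z|_1^{p-1}\lesssim N^{p-1},\qquad\sum_e|z^{e\setminus i}|^2\le|z|^{2(p-1)}\lesssim N^{p-1},\qquad|z^{e\setminus i}|\lesssim\ell\le N^\delta.$$
So the conditional mean, the conditional variance and every summand are $O(1)$. The Bernstein and Minkowski inequalities give $\mathbb E[Y_i^k\mid\mathcal F_i]\le M$.

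*The event $\mathcal B$.* Put $d_i=e^{LT}(\|\omega^i\|+Y_i)$ and $\mathcal B=\bigcup_i\{d_i\ge b_i\}$. Since $b_i$ is $\mathcal F_i$-measurable,
$$\mathbb P(d_i\ge b_i)\lesssim(1+\|\omega^i\|^k)\,\mathbb Eb_i^{-k}.$$
Moreover,
$$\mathbb Eb_i^{-k}\le b^{-k}+\sum_{e\ni i}\mathbb E(|J_e^{\rm hi}|\wedge1)^{\kappa k}\le b^{-k}+\tau_N/N.$$
Summing over $i$ proves (8).

*Continuity argument.* Work on $\mathcal A\setminus\mathcal B$. At time $0$ we have $|x^i|<b_i$ for all $i$, and every $x^{(i)}$ is in the interior of $\Omega$. Let $t\le S$ be at most the first time at which one of these properties fails. Then
$$x_t-x_t^{(i)}=\Big(\omega_t^i+\int_0^t\tilde\Phi_i(x_s^{(i)})\,ds\Big)\mathbf 1_i+\int_0^t\big[\tilde\Phi(x_s)-\tilde\Phi(x_s^{(i)})\big]ds.\tag{10}$$
The first integral is at most $Y_i$ in size. Gronwall's lemma gives
$$|x_t-x_t^{(i)}|\le e^{Lt}(\|\omega^i\|+Y_i)<b_i.$$
Therefore $|x_t^i|<b_i$, $|x_t^{(i)}|_\infty<2b$ and $|x_t^{(i)}|<D\sqrt N+b<2D\sqrt N$ for all $i$. So none of the properties fails by time $S$. Inserting the Gronwall bound into the $i$-th coordinate of (10) gives the second part of (9). ∎

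## 4. Comparison of tame arrays

**Proposition 8.** *Let $g\in C^3$ with $|g-f'|\le1$, let $k\ge5/\kappa$, and let $q\ge4$ be even. Let $\omega$ be deterministic, with $\omega_t\in\mathbb B(D)$ for $t\le T$ and $\sum_i\|\omega^i\|^k\le N^2$. Let $F(J)$ be either $\langle x_s,x_t\rangle/N$ or $\langle x_s,z\rangle/N$ with a fixed $z\in\mathbb B(D)$. Put $G=\arctan(F-F_*)$ for a real number $F_*$. Then for any tame arrays $J,J'$ and $N\ge N_0$,*
$$\mathbb EG(J)^q\le M_q\Big(\mathbb EG(J')^q+N^{(3\delta-1/2)q}+N^{m+5/2}b^{-k}\Big).$$
*The constant $M_q$ depends only on $q$. The threshold $N_0$ does not depend on $\omega,z,s,t,F_*$ or the arrays.*

*Proof.* Call a realization of a tame array *good* if $\|J\|\le M_0$ and $\sup_t|x_t|_\infty\le b$. By Lemmas 3, 4 and 7, a tame array is good except with probability $O(N^2b^{-k})$.

*Step 1: derivatives of the path.* Fix a good realization and a multiset $e$ of size $p$. Replace $J_e$ by $J_e+v$, where $|v|\le6N^{\delta-(p-1)/2}$. The drift becomes $\Phi_v=\Phi_J+v\Gamma$, with $\Gamma(x)=\gamma_e\nabla x^e$. Let $x(v)$ be the corresponding solution.

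On $\{|x|_\infty\le2b\}$, the map $\Gamma$ and its first two derivatives have norm $O(\ell)$, and their values are vectors supported on $e$. As long as $|x(v)-x(0)|\le1$, (2) bounds this distance by $O(|v|\ell)=o(1)$. So it is at most $1$ on all of $[0,T]$.

The perturbed array has norm at most $M_0+1$. By (3) and scaling of the term containing $g$,
$$\|\nabla^j\Phi_v(x(v))\|\lesssim N^{(1-j)/2},\qquad j=1,2,3.$$
Let primes denote derivatives in $v$. For $j=1,2,3$ we have $\partial_v^jx_0=0$ and
$$\tfrac d{dt}\partial_v^jx=\nabla\Phi_v\,\partial_v^jx+\lambda_j+r_j,$$
where
$$\begin{aligned}
\lambda_1&=\Gamma,& r_1&=0,\\
\lambda_2&=2\nabla\Gamma\,x',& r_2&=\nabla^2\Phi_v(x',x'),\\
\lambda_3&=3\nabla\Gamma\,x''+3\nabla^2\Gamma(x',x'),& r_3&=3\nabla^2\Phi_v(x',x'')+\nabla^3\Phi_v(x',x',x').
\end{aligned}$$
By induction on $j$, we get $|\partial_v^jx|+|\lambda_j|\lesssim\ell^j$ and $|r_j|\lesssim\ell^jN^{-1/2}$. Each $\lambda_j$ is supported on $e$.

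*Step 2: derivatives of $F$.* Let $U_v(s,u)$ be the propagator of the linear equation with matrix $\nabla\Phi_v(x_t(v))$. This matrix differs from its value at $v=0$ by $O(|v|\ell+N^{-1/2})$. Hence $\|U_v\|\lesssim1$ and $\|U_v-U_0\|\lesssim\ell N^{\delta-1/2}$.

Let $z(v)$ denote $x_t(v)$ or $z$, according to the choice of $F$. Then
$$\langle z(v),\partial_v^jx_s\rangle=\int_0^s\big\langle U_v(s,u)^{\top}z(v),\,\lambda_j(u)+r_j(u)\big\rangle\,du,$$
and $U_v^{\top}z(v)$ is within distance $O(\ell N^\delta)$ of $U_0^{\top}z(0)$. Put
$$y_i=\int_0^s\big|(U_0(s,u)^{\top}z(0))_i\big|\,du.$$
These numbers depend neither on $e$ nor on $v$, and $\sum_iy_i^2\lesssim N$. We obtain
$$|\langle z(v),\partial_v^jx_s\rangle|\lesssim\ell^4\Big(N^\delta+\sum_{i\in e}y_i\Big).$$

If $F=\langle x_s,x_t\rangle/N$, add to $y_i$ the same quantity with $s$ and $t$ exchanged. The terms of Leibniz's rule in which both factors are differentiated are $O(\ell^3/N)$. So in both cases, for $j=1,2,3$,
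$$|\partial_v^jF|\lesssim\varepsilon_e:=\frac{\ell^4}N\Big(N^\delta+\sum_{i\in e}y_i\Big).$$
Put $\zeta=N^{3\delta-1/2}$. Then
$$\max_e\varepsilon_e\lesssim\ell^4N^{-1/2}\le\zeta,\qquad\sum_{|e|=p}\varepsilon_e\lesssim\ell^4N^{p-1+\delta}.$$
The chain rule now gives $|\partial_v^3G^q|\lesssim\varepsilon_e(|G|+\zeta)^{q-1}$ over the whole range of $v$, where $G$ on the right is evaluated at $v=0$.

*Step 3: interpolation.* For $\theta\in[0,1]$, let $J^\theta$ have independent entries, each having the law of $J_e$ with probability $\theta$ and the law of $J'_e$ otherwise. This array is tame. Write $J^{\theta,e\to u}$ for $J^\theta$ with its $e$-entry set to $u$. Taking $J$ and $J'$ independent of $J^\theta$, we have
$$\frac d{d\theta}\mathbb EG(J^\theta)^q=\sum_e\mathbb E\big[G(J^{\theta,e\to J_e})^q-G(J^{\theta,e\to J_e'})^q\big].$$
Since $G$ is bounded, the realizations of $J^\theta$ that are not good contribute at most $N^{m+5/2}b^{-k}$.

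For a good realization, expand around $u=0$. The terms of order at most two cancel, because the first two moments of $J_e$ and $J_e'$ agree. The third absolute moments are $O(N^{\delta-3(p-1)/2})$. The remainders therefore sum to at most
$$M\sum_{p\ge2}\ell^4N^{2\delta-(p-1)/2}(|G|+\zeta)^{q-1}\le\zeta(|G|+\zeta)^{q-1}\le2^q(G^q+\zeta^q)$$
for large $N$, where $G=G(J^\theta)$. Gronwall's lemma in $\theta$ completes the proof. ∎

## 5. Sufficiency: proof of Theorem 1(a)

In this section and the next, take $\delta=1/20$ and $k=k_0$, so that $b^{-k}=N^{-m-3}$. Call the input *$D$-regular* if $\omega_t,B_t\in\mathbb B(D)$ for $t\le T$ and $N^{-1}\sum_i\|\omega^i\|^k\le D$. By (I), this has probability arbitrarily close to $1$ when $D$ is large.

**Step 1: truncation.** The functions $\varphi_p$ are bounded and tend to zero. By (4), condition $(\mathrm H_A)$ holds for some $A$. By (5) and dominated convergence, $\tau_N\to0$.

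Let $\bar J$ be $J^{\rm lo}$ rescaled in each degree to have variance $N^{-(p-1)}$. The scaling factors tend to $1$, so $\bar J$ is tame. Let $\bar x$ solve (1) with $\bar J$ and the same input.

Fix a $D$-regular input. On $\mathcal G$, Lemma 3 keeps $\bar x$ in some ball $\mathbb B(D')$. Apply Lemma 7 with radius $D'+1$. With probability $1-o(1)$, the event $\mathcal G$ holds and $x$ stays in the box until time $S$. Then (3) and Lemma 6 give, for $t\le S$,
$$|\Phi_J(x_t)-\Phi_{\bar J}(x_t)|\lesssim\sqrt N\,\|J^{\rm lo}+\mu-\bar J\|+\sqrt N/\ell+N^{1/4}=o(\sqrt N).$$
By (2), $\sup_{t\le S}|x_t-\bar x_t|=o(\sqrt N)$, which forces $S=T$. Thus
$$N^{-1/2}\sup_{t\le T}|x_t-\bar x_t|\to0\quad\text{in probability}.\tag{11}$$

**Step 2: Gaussian couplings with general $(x_0,h)$.** Suppose that $\xi^{(p)}$ is Gaussian for all $p\ge2$. The covariance of $V_J(x)$ and $V_J(y)$ depends only on $\langle x,y\rangle$. So the conditional law of $(C_N,\chi_N)$ given $(x_0,h)$ is unchanged when the same orthogonal map is applied to $x_0$ and $h$.

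Let $u=x_0/|x_0|$, or $u=\mathbf 1_1$ if $x_0=0$. We may replace $(x_0,h)$ by
$$\Big(|x_0|\mathbf 1_1,\ \ \langle h,u\rangle\mathbf 1_1+\sqrt{|h|^2-\langle h,u\rangle^2}\;\mathbf 1_2\Big).\tag{12}$$
Since $\mathbb E\langle h,u\rangle^2=a_1^2$, the law of large numbers shows that this pair is, in probability, within $o(\sqrt N)$ of $(\sqrt{K_0N}\,\mathbf 1_1,\ |a_1|\sqrt N\,\mathbf 1_2)$. The same is true for the system of Theorem 0.

Run both rotated systems with the same $J$ and $B$. With probability tending to one, $J=J^{\rm lo}$ and $\|J\|\le M_0$. Lemma 3, (2) and Theorem 0 then give $\mathrm{Err}_N\to0$ in probability.

**Step 3: comparison.** Let $\bar J'$ be the tame array obtained from Gaussian couplings as in Step 1. Fix $s,t$, and let $(F,F_*)$ be $(C_N(s,t),C(s,t))$ or $(\chi_N(s,t),\chi(s,t))$. By Steps 1 and 2, $F(\bar J')\to F_*$ in probability.

Choose a smooth $g$ with $|g-f'|\le\varepsilon\le1$. For a $D$-regular input and an array of norm at most $M_0$, replacing $f'$ by $g$ changes $F$ by $O(\varepsilon)$. This follows from Lemma 3 and (2), and the constant does not depend on $g$.

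Apply Proposition 8 with $q=4$, conditionally on $(x_0,h,B)$. For the dynamics with $f'$, it yields
$$\limsup_N\mathbb E\big[\arctan^4(F(\bar J)-F_*);\ \omega\text{ is $D$-regular}\big]\lesssim\varepsilon^4.$$
Let $\varepsilon\to0$ and then $D\to\infty$. We get $F(\bar J)\to F_*$ in probability.

Finally, for a regular input and $\|\bar J\|\le M_0$,
$$|\bar x_s-\bar x_t|\le|B_s-B_t|+M\sqrt N|s-t|.\tag{13}$$
By the uniform law of large numbers, $|B_s-B_t|^2/N\to|s-t|$ in probability, uniformly on $[0,T]^2$. A finite net therefore makes the convergence uniform in $(s,t)$. By (11), it transfers from $\bar x$ to $x$. ∎

## 6. Necessity: proof of Theorem 1(b)

**Step 1: constants.** Fix $D$ such that the input is $D$-regular with probability at least $1/2$. For $\Lambda\ge1$, the path $x_{t/\Lambda}$ solves (1) with array $J/\Lambda$, function $g=f'/\Lambda$ and input $\omega_{t/\Lambda}$. This time change preserves regularity of the input.

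We use Lemma 7 with radius $2D$. The constants $L$ and $M$ there can be chosen independently of $\Lambda\ge1$ and $A\le1$. Fix $t_0\in(0,T]$ with $e^{Lt_0}\le1.1$. Since $\tau_N\le5mA$, we can fix $A\in(0,1]$ so small that
$$\mathbb P(\mathcal G\setminus\mathcal B)\ge0.9\tag{14}$$
for large $N$, every regular input and every array satisfying $(\mathrm H_A)$.

On this event, $\tilde\Phi(0)=0$ and Gronwall's lemma show that the solution has norm at most $1.1\,D\sqrt N$ up to time $t_0\wedge S$. Hence $S\ge t_0$.

**Step 2: choice of time scale.** We claim that there are $p\ge3$, $c_0>0$, a sequence $N\to\infty$ and numbers $\Lambda=\Lambda_N\ge1$ such that
$$J/\Lambda\text{ satisfies }(\mathrm H_A),\qquad N^p\,\mathbb P(|J_e|>\Lambda/2)\ge2c_0\quad(|e|=p).\tag{15}$$
By (4), the first requirement says that
$$\varphi_q(t)\le A\Lambda^{\alpha_q}\qquad\text{for all }2\le q\le m\text{ and }t\le\Lambda N^{(q-1)/2}.\tag{16}$$

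Suppose first that all $\varphi_q$ are bounded. Then a large constant $\Lambda$ satisfies (16) for every $N$. Choose $p\ge3$ and $t_n\to\infty$ with $\inf_n\varphi_p(t_n)>0$. Let $N$ be the least integer with $\Lambda N^{(p-1)/2}\ge t_n$. For large $n$,
$$N^p\,\mathbb P(|J_e|>\Lambda/2)\ge N^p\,\mathbb P(|\xi^{(p)}|>t_n)\ge\Lambda^{-\alpha_p}\varphi_p(t_n),$$
and (15) follows.

Suppose instead that some $\varphi_q$ is unbounded. For a large integer $\Lambda$, let $N$ be the largest integer satisfying (16). Chebyshev's inequality gives $\varphi_q(t)\le t^{\alpha_q-2}$, so $N\ge\lfloor A\Lambda^2\rfloor$. By maximality, there are $p$ and
$$t\in\big(\Lambda N^{(p-1)/2},\ \Lambda(N+1)^{(p-1)/2}\big]\qquad\text{with }\varphi_p(t)>A\Lambda^{\alpha_p}.$$
Thus $\mathbb P(|J_e|>\Lambda)\ge A(N+1)^{-p}$ for $|e|=p$. Since $\varphi_2$ is bounded, $p\ge3$ for large $\Lambda$. A subsequence with constant $p$ satisfies (15).

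From now on, $J,g,\omega,x$ denote the rescaled objects. Along a further subsequence there is a sign $\sigma$ such that
$$\mathbb P(\sigma a_pJ_e>|a_p|/2)\ge c_0N^{-p}\qquad(|e|=p).$$
Here $a_p\ne0$, by our convention on absent degrees.

**Step 3: an event of positive probability.** Let $r_0$ be a large constant, to be chosen independently of $Q$. Say that index $i$ has *sign* $\sigma_i\in\{\pm1\}$ if $\sigma_i\omega_t^i\in[1.3r_0,1.7r_0]$ for all $t\le T$. Call a set $e$ of $p$ distinct indices *favorable* if all of them have signs and $\prod_{i\in e}\sigma_i=\sigma$.

With probability tending to one, a positive fraction of the coordinates of $x_0$ lies in each of the intervals $\pm(1.4r_0,1.6r_0)$. The events $\{\sup_{t\le T}|th^i+B_t^i|\le r_0/10\}$ are independent of each other and of $x_0$, and have probability at least $1/2$. So with probability at least $1/3$, the input is regular and there are at least $c_1N^p$ favorable sets, where $c_1=c_1(r_0)>0$. Fix such an input.

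For a favorable $e$, let $J^\circ$ be $J$ with the entry $J_e$ replaced by an independent copy. Let $x^\circ$ be the solution with array $J^\circ$. Let $\mathcal G_e$ be the event that $J^\circ$ has the following properties.

- (i) The event $\mathcal G\setminus\mathcal B$ holds, and $Y_i\le r_0/10$ for $i\in e$.
- (ii) No large multiset meets $e$.
- (iii) For all $1\le j<q\le m$ and $i_1,\dots,i_j\in e$,
$$\big\|W_q((J^\circ)^{\rm mid})(\mathbf 1_{i_1},\dots,\mathbf 1_{i_j},\cdot)\big\|_1\le\ell^{-2}N^{(1-j)/2}.$$

By (14) and Lemma 7, property (i) has probability at least $0.8$ when $r_0$ is large. Property (ii) fails with probability $O(N^{4\delta-1})$. By (7) and Lemma 5, the norm in (iii) has expectation $O(\ell^{-8}N^{(1-j)/2})$. Hence $\mathbb P(\mathcal G_e)\ge1/2$.

The event $\mathcal G_e$ is independent of $J_e$. Define
$$\mathcal E_e=\mathcal G_e\cap\{\sigma a_pJ_e>|a_p|/2\}.$$
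On $\mathcal E_e$, the entry $J_e$ is the only entry of $J$ of size at least $1/2$. So the events $\mathcal E_e$ are disjoint, and their union has conditional probability at least $c_0c_1/2$.

It remains to show the following. For every fixed $Q\ge1$ and all large $N$, on $\mathcal E_e$ the norm $|x_t|$ reaches $Q\sqrt N$ by time $t_0$.

**Step 4: blow-up.** Work on $\mathcal E_e$. By (9) and (i), for $t\le t_0$ we have $|x_t^{\circ,i}|<b_i$ for all $i$, and $\sigma_ix_t^{\circ,i}\in[r_0,2r_0]$ for $i\in e$.

The difference $y=x-x^\circ$ is continuously differentiable in time. Write $y=y_{\rm in}+y_{\rm out}$, where $y_{\rm in}$ is supported on $e$ and $y_{\rm out}$ on its complement. Put
$$v_i=r_0+\sigma_iy^i\ \ (i\in e),\qquad r=\Big(\sum_{i\in e}v_i^2\Big)^{1/2},\qquad\rho=|y_{\rm out}|,$$
$$\Delta=\Phi_{J^\circ}(x)-\Phi_{J^\circ}(x^\circ),\qquad w=\sigma a_p(J_e-J_e^\circ)\ge|a_p|/4.$$
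Then $\sigma_ix^i\in[v_i,v_i+r_0]$ for $i\in e$, and
$$\dot v_i=w\prod_{j\in e\setminus i}\sigma_jx^j+\sigma_i\Delta_i,\qquad\rho(t)\le\int_0^t|\Delta|\,ds.\tag{17}$$

Let $\theta=\delta\kappa$. Let $t_1$ be the minimum of $t_0$ and the first time at which one of the inequalities
$$\min_iv_i>r_0/2,\qquad r<3^p\min_iv_i,\qquad\rho<r^\theta,\qquad r<Q\sqrt N\tag{18}$$
fails. All four hold at time $0$. On $[0,t_1]$ we have $|y_{\rm in}|\le r$ and $\rho\le\min(r,b)$. We claim that on this interval
$$|\Delta|\le Mr^{1+\theta/2},\tag{19}$$
with $M$ independent of $r_0$ and $Q$, provided that $N$ is large in terms of $Q$. We split the drift of $J^\circ$ into three parts.

- *The terms containing $g$, $J^{\rm lo}$ and $\mu$.* If $r\le\sqrt N$, both paths lie in $\mathbb B(2D+2)$, and (3) gives a contribution $O(r)$. Otherwise the contribution is at most $M_Qr$, and $M_Q\le N^{\theta/4}\le r^{\theta/2}$.
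- *The term $\nabla V_{\rm hi}$.* By (ii), it does not depend on the coordinates in $e$. By Lemma 6 it contributes $O((1+\rho)^m\rho)=O(r)$.
- *The term $\nabla V_{\rm mid}$.* Put $z=x^\circ+y_{\rm out}$, so that $|z|_\infty\le2b$. Moving from $x^\circ$ to $z$ contributes $O(\rho/\ell)$. To move from $z$ to $z+y_{\rm in}$, expand multilinearly in $y_{\rm in}$ and use (iii). This contributes
$$\lesssim\sum_{j=1}^{m-1}r^j\cdot\ell\cdot\ell^{-2}N^{(1-j)/2}\lesssim Q^mr/\ell\le r.$$

This proves (19).

Since $p\ge3$, the second inequality in (18) gives $w\prod_{j\ne i}v_j\ge cr^2$. For large $r_0$ this exceeds $2|\Delta|$. Also $v_j\le\sigma_jx^j\le3v_j$. Hence (17) yields
$$w\prod_{j\in e}v_j\ \le\ \frac d{dt}v_i^2\ \le\ 3^pw\prod_{j\in e}v_j.$$
Thus each $v_i$ increases from $r_0$, and $v_i^2\le3^pv_j^2$ for all $i,j\in e$. Since $p<3^p$, the first two inequalities in (18) still hold at $t_1$.

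The same display gives $\dot r\ge cr^2$. Together with (17) and (19), this yields
$$\rho\lesssim\int r^{\theta/2-1}\dot r\,dt\lesssim r^{\theta/2}.$$
So the third inequality in (18) also holds at $t_1$ when $r_0$ is large. Finally, $\dot r\ge cr^2$ forces $t_1\le1/(cr_0)<t_0$.

The only remaining possibility is $r(t_1)=Q\sqrt N$. Then $|x_{t_1}|\ge r(t_1)=Q\sqrt N$. In the original time scale this occurs at time $t_1/\Lambda\le T$. Theorem 1(b) follows with $c=c_0c_1/6$. ∎

## 7. The rate: proof of Theorem 2

An event is *overwhelming* if its complement has probability $O(N^{-n})$ for every $n$. Write $Z\prec z_N$ if $\{|Z|\le N^\varepsilon z_N\}$ is overwhelming for every $\varepsilon>0$. By Lemma 3, every moment of $\mathrm{Err}_N$ grows at most polynomially in $N$. So it suffices to prove $\mathrm{Err}_N\prec N^{-1/2}$.

**Step 1: concentration in the Gaussian model.** In Steps 1–3 we consider the system of Theorem 0. Put
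$$Z=\|J\|+N^{-1/2}\Big(|h|+\sup_{t\le T}|B_t|\Big),$$
and fix $D$ such that $\{Z\le D\}$ is overwhelming. Let $\Theta\in[0,1]$ be a Lipschitz function of $Z$ that equals $1$ for $Z\le D$ and $0$ for $Z\ge D+1$. Write $\hat{\mathbb E}[\,\cdot\,]=\mathbb E[\Theta\,\cdot\,]$. With $U$ the propagator of $\nabla\Phi_J(x_t)$, define
$$\hat C=\hat{\mathbb E}C_N,\qquad\hat\chi=\hat{\mathbb E}\chi_N,\qquad\hat R(s,u)=N^{-1}\hat{\mathbb E}\operatorname{tr}U(s,u)\quad(u\le s).$$

On $\{Z\le D+1\}$, the quantities $|x_t|/\sqrt N$ and $\|U\|$ are bounded. On this set, (2) and (3) show that $C_N(s,t)$ and $\chi_N(s,t)$ are $O(N^{-1/2})$-Lipschitz in $(\xi,B)$ for the norm $|\xi|+\sup_t|B_t|$.

Extend them to bounded Lipschitz functions and apply Gaussian concentration, as in [BDG, Lemma 2.5]. This shows that $C_N-\hat C$ and $\chi_N-\hat\chi$ are $\prec N^{-1/2}$ and have $\hat{\mathbb E}$-mean absolute value $O(N^{-1/2})$. These bounds hold at each $(s,t)$, with uniform constants.

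**Step 2: approximate equations.** Write $\approx$ for equality up to a uniform error $O(N^{-1/2})$. In Gaussian integration by parts, the terms that differentiate $\Theta$ are bounded by a power of $N$ times $\mathbb P(Z>D)$, so they are negligible.

The derivative of $x_s$ under the shift of $B_u$ in the direction $(u\wedge t)\mathbf 1_i$ is $\int_0^{s\wedge t}U(s,u)\mathbf 1_i\,du$. Integration by parts in $B_t$ therefore gives
$$\hat\chi(s,t)\approx\int_0^{s\wedge t}\hat R(s,u)\,du.\tag{20}$$

Now write $h+\nabla V_J(x)=\sum_{1\le|e|\le m}\xi_e\Gamma_e(x)$, where each $\Gamma_e$ is a gradient. The potential $\langle h,x\rangle+V_J(x)$ has covariance $N\nu(\langle x,y\rangle/N)$. Hence
$$\sum_e\Gamma_e(x)\Gamma_e(y)^{\top}=\nu'\Big(\frac{\langle x,y\rangle}N\Big)I+\nu''\Big(\frac{\langle x,y\rangle}N\Big)\frac{yx^{\top}}N.\tag{21}$$
Also $\partial_{\xi_e}x_t=\int_0^tU(t,u)\Gamma_e(x_u)\,du$.

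We use (21) and its derivative in $x$ in a direction $z$ with $|z|\lesssim\sqrt N$. The rank-one terms have bounded norm, so they contribute $O(1)$ to traces. On $\{Z\le D+1\}$ we obtain
$$\sum_e\langle\Gamma_e(x_v),\partial_{\xi_e}x_t\rangle=\int_0^t\nu'(C_N(v,u))\operatorname{tr}U(t,u)\,du+O(1),$$
$$\sum_e\langle\nabla\Gamma_e(x_v)z,\partial_{\xi_e}x_v\rangle=\int_0^v\nu''(C_N(v,u))\frac{\langle z,x_u\rangle}N\operatorname{tr}U(v,u)\,du+O(1).$$

Define
$$\begin{aligned}
\mathcal P(v,t)&=-f'(C(v,v))C(v,t)+\int_0^v\nu''(C(v,u))C(u,t)R(v,u)\,du+\int_0^t\nu'(C(v,u))R(t,u)\,du,\\
\mathcal Q(v,t)&=-f'(C(v,v))\chi(v,t)+\int_0^v\nu''(C(v,u))\chi(u,t)R(v,u)\,du.
\end{aligned}$$
Define $\hat{\mathcal P}$ and $\hat{\mathcal Q}$ in the same way from $(\hat C,\hat\chi,\hat R)$.

Integrate by parts in $\xi$, using the two trace formulas with $z=x_t$ or $z=B_t$ and the symmetry of $\nabla\Gamma_e$. By Step 1 and the boundedness of $\operatorname{tr}U/N$, we may replace $C_N,\chi_N$ by $\hat C,\hat\chi$ inside the expectations. This gives
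$$N^{-1}\hat{\mathbb E}\langle h+\Phi_J(x_v),x_t\rangle\approx\hat{\mathcal P}(v,t),\qquad N^{-1}\hat{\mathbb E}\langle h+\Phi_J(x_v),B_t\rangle\approx\hat{\mathcal Q}(v,t).$$

Apply Itô's formula to $|x_t|^2/N$. Its martingale part, stopped on leaving a fixed large ball, has $L^2$ norm $O(N^{-1/2})$. Also $N^{-1}\hat{\mathbb E}\langle x_t,B_s-B_t\rangle\approx0$ for $s\ge t$, by (20). For $t\le s$ we conclude that
$$\begin{aligned}
\hat C(s,t)&\approx K_0+t+2\int_0^t\hat{\mathcal P}(v,v)\,dv+\int_t^s\hat{\mathcal P}(v,t)\,dv,\\
\hat\chi(s,t)&\approx t+\int_0^s\hat{\mathcal Q}(v,t)\,dv.
\end{aligned}\tag{22}$$
Integrating the Cugliandolo–Kurchan equations shows that $(C,\chi,R)$ satisfies (20) and (22) exactly.

**Step 3: stability.** Let
$$d(v)=\sup_{t\le s\le v}\big(|\hat C-C|+|\hat\chi-\chi|\big)(s,t)+N^{-1/2}.$$
By (20), $|\hat\chi-\chi|(u,t)\lesssim d(v)$ for $u\le v$ and every $t\le T$.

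Each memory term used in (22) has the form $\int_0^wa(u)R(w,u)\,du$ with $w\le v$. Here $a$ is uniformly bounded and Lipschitz by Theorem 0, and its counterpart $\hat a$ satisfies $|\hat a-a|\lesssim d(v)$. Write
$$\int_0^w(\hat a\hat R-aR)\,du=\int_0^w(\hat a-a)\hat R\,du+\int_0^wa\,(\hat R-R)\,du.$$
The first term is $O(d(v))$, because $\hat R$ is bounded. By (20), the primitive of $(\hat R-R)(w,\cdot)$ is $O(d(v))$. Integration by parts in $u$ shows that the second term is also $O(d(v))$.

Consequently $d(s)\lesssim N^{-1/2}+\int_0^sd(v)\,dv$, and so $d(T)\lesssim N^{-1/2}$. With Step 1, this proves for the Gaussian model that
$$\big(|C_N-C|+|\chi_N-\chi|\big)(s,t)\prec N^{-1/2}\tag{23}$$
at each $(s,t)$, with constants independent of $(s,t)$.

**Step 4: general couplings.** We repeat Section 5 with $\delta$ arbitrarily small.

By Rosenthal's inequality and the assumption on $x_0$, the distance of the pair (12) from $(\sqrt{K_0N}\,\mathbf 1_1,\ |a_1|\sqrt N\,\mathbf 1_2)$ is now $\prec1$. Hence (23) holds for Gaussian couplings of degree at least two together with the given $(x_0,h)$.

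Since all moments are finite, the event $\{\max_e|\xi_e|\le N^\delta\}$ is overwhelming. Truncation at $N^\delta$ changes means and variances by less than any power of $1/N$. So, with overwhelming probability, $\|J-\bar J\|\le1/N$, and then $\sup_t|x_t-\bar x_t|\lesssim N^{-1/2}$ by Lemma 3 and (2). The same holds for the Gaussian array.

For a suitable $D$ and any fixed $k$, the hypotheses of Proposition 8 on $\omega$ and on $z=B_t$ hold with overwhelming probability. Apply that proposition with $g=f'$, with $(F,F_*)$ as in Section 5, and with $k$ large in terms of $q$ and $\delta$. It gives
$$\mathbb E\arctan^q(F(\bar J)-F_*)\lesssim N^{(3\delta-1/2)q}$$
for every even $q\ge4$. Since $\delta$ is arbitrary, Markov's inequality proves (23) for the given couplings.

Finally, take a union bound over a net of $[0,T]^2$ of mesh $1/N$. By (13) and the estimate $\sup_{|s-t|\le1/N}|B_s-B_t|\prec1$, the oscillation between net points is $\prec N^{-1/2}$. Thus $\mathrm{Err}_N\prec N^{-1/2}$. The almost sure statement follows from the Borel–Cantelli lemma. ∎

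## References

- [AB] A. Auffinger, R. Biswas, *Langevin dynamics of non-reciprocally coupled spherical spin glasses*, arXiv:2610.38230.
- [AH] M. Arnese, K. Hu, *Quantitative propagation of chaos and universality for asymmetric Langevin spin glass dynamics*, arXiv:2604.05234.
- [BDG] G. Ben Arous, A. Dembo, A. Guionnet, *Cugliandolo–Kurchan equations for dynamics of spin-glasses*, Probab. Theory Related Fields 136 (2006); arXiv:math/0409273.
- [Bo] M. Boedihardjo, *Injective norm of random tensors with independent entries*, arXiv:2412.21193.
- [Cha] S. Chatterjee, *A generalization of the Lindeberg principle*, Ann. Probab. 34 (2006).
- [CK] L. Cugliandolo, J. Kurchan, *Analytical solution of the off-equilibrium dynamics of a long-range spin-glass model*, Phys. Rev. Lett. 71 (1993).
- [DG] A. Dembo, R. Gheissari, *Diffusions interacting through a random matrix: universality via stochastic Taylor expansion*, arXiv:2006.13167.
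- [DGM] A. Dembo, A. Guionnet, C. Mazza, *Limiting dynamics for spherical models of spin glasses at high temperature*, J. Stat. Phys. (2007).
- [DLZ] A. Dembo, E. Lubetzky, O. Zeitouni, *Universality for Langevin-like spin glass dynamics*, arXiv:1911.08001.
- [DS1] A. Dembo, E. Subag, *Dynamics for spherical spin glasses: disorder dependent initial conditions*, J. Stat. Phys. (2020).
- [DS2] A. Dembo, E. Subag, *Dynamics for spherical spin glasses: Gibbs distributed initial conditions*, arXiv:2503.23342.
- [Han] Q. Han, *Entrywise dynamics and universality of general first order methods*, Ann. Statist. (2025).
- [Kim] T. Kim, *A sharp universality dichotomy for the free energy of spherical spin glasses*, arXiv:2601.08599.
- [KY] A. Knowles, J. Yin, *Anisotropic local laws for random matrices*, Probab. Theory Related Fields 169 (2017).
- [LT] M. Ledoux, M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.
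- [SS] M. Sawhney, M. Sellke, *Free energy universality of spherical spin glasses*, arXiv:2408.13701.
- [Tr] J. Tropp, *An introduction to matrix concentration inequalities*, Found. Trends Mach. Learn. 8 (2015).
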